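# Failure time of a fiber bundle with finite stress release range: exact exponents and two crossover scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the failure time $\tau_f$ of a gradually loaded one-dimensional fiber bundle depends on its size $L$, stress release range $R$ and disorder strength $\delta$. For $R=L^\rho$, $0<\rho<1$, we prove the following up to factors $L^{o(1)}$. Below the critical disorder $\delta_c$, $\tau_f\sim L/R$. At $\delta_c$, $\tau_f\sim L/R+\min(R^{2/5},L^{1/3})$. Above $\delta_c$, $\tau_f\sim L/R+\min(R^{8/21},L^{1/3})$. The failure time is therefore not monotonic in $R$ for $\delta\ge\delta_c$, and the scaling form with a single crossover at $R_c\sim L^{2/3}$ does not hold asymptotically. The mean-field value is reached at $R\sim L^{7/8}$ for $\delta>\delta_c$ and at $R\sim L^{5/6}$ for $\delta=\delta_c$.

---

A disordered solid does not break at the instant its critical load is reached. Damage first builds up in a weak region, a crack opens there, and the crack then crosses the sample. The duration of these stages depends on the spread of the local strengths and on the distance over which a rupture is felt. The fiber bundle model [1] allows both to be varied independently.

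For equal load sharing, the relaxation time at the critical load grows as $L^{1/3}$ [2], which is tied to the $L^{-1/3}$ fluctuations of the critical damage [3]. The same growth was reported at the brittle to quasi-brittle transition $\delta_c=1/6$ [4]. Biswas, Roy and Ray [5] studied load sharing among $R$ neighbors on each side. They matched the crack propagation time $L/R$ to $L^{1/3}$ and obtained a crossover at $R_c\sim L^{2/3}$. From further simulations, Roy, Biswas and Ray [6] proposed

$$\tau_f\sim L^\alpha f(R/L^{1-\alpha}),\tag{1}$$

where $f(x)\sim1/x$ for small $x$ and is constant for large $x$. They found $\alpha=1/3$ for $\delta\ge\delta_c$ and a $\delta$-dependent exponent below $\delta_c$. The scale $L^{2/3}$ has since been used to draw phase diagrams of failure modes [7]. A slow branching stage followed by front propagation has also been observed in spatial networks [8], and the role of rare regions at disordered spinodals is discussed in Ref. [9]. We know of no derivation of the failure time for a range that grows with $L$.

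In this Letter we derive it for every disorder strength. The matching behind Eq. (1) overlooks that the slow stage takes place in a small part of the bundle, and is therefore shorter than $L^{1/3}$.

The bundle is a ring of $L$ fibers with independent thresholds $\theta_i$, uniform on $[a,b]=[\frac12-\delta,\frac12+\delta]$, where $0<\delta\le\frac12$. In one step all overloaded fibers are removed, and each divides its load equally among the $R$ nearest survivors on either side (among all survivors, if fewer than $2R$ remain). Loading is gradual, as in Ref. [5]: in a stable state, equal load is added to all survivors until one breaks. Let $w$ be the load so far added to each survivor. The failure time $\tau$ is the number of steps made at the critical stress of the sample, that is, the duration of the last avalanche. We write $\tau_f=\langle\tau\rangle$.

**Theorem.** *Let $R=\lfloor L^\rho\rfloor$ with $0<\rho<1$. As $L\to\infty$, $\ln\tau/\ln L\to z$ in probability and $\ln\tau_f/\ln L\to z$, where*

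$$z=\begin{cases}1-\rho,&\delta<\delta_c,\\ \max\{1-\rho,\ \min(2\rho/5,\,1/3)\},&\delta=\delta_c,\\ \max\{1-\rho,\ \min(8\rho/21,\,1/3)\},&\delta>\delta_c.\end{cases}\tag{2}$$

The exponents have a simple origin. For $\delta>\delta_c$, the disorder averaged over $\ell R$ fibers is of size $(\ell R)^{-1/2}$. It competes with gradient and nonlinear terms of size $\ell^{-4}$, which gives $\ell=R^{1/7}$. These $N=R^{8/7}$ fibers act as an equal load sharing bundle and take $N^{1/3}$ steps to fail. At $\delta_c$ the width is set instead by diffusion, $\ell^2=N^{1/3}$, so $N=R^{6/5}$. The resulting exponent $2/5$ is the one found by Lalley for critical one-dimensional epidemics [10]. The rest of the Letter is the proof.

Write $l=\ln L$ and fix a small $\varepsilon>0$. We use $A\lesssim B$ for $A\le CB$, and $A\ll B$ for $A\le L^{-c}B$. The symbol $\tilde O$ hides powers of $l$. Finally, $A\prec B$ means $A\le L^{C'\varepsilon}B$ with $C'$ independent of $\varepsilon$. Put

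$$p(s)=\frac{b-s}{b-a},\qquad m(s)=\frac{s}{b-s},\qquad s_c=\frac b2,\qquad \kappa=m'(s_c).$$

Here $p$ is the survival probability and $m$ is the branching ratio, with $m(s_c)=1$. Note that $s_c>a$ exactly when $\delta>\delta_c$.

Without changing the dynamics, we raise $w$ continuously, and within a step we let the removed fibers hand out their loads continuously, one after another. A fiber counts as broken as soon as its threshold is reached. It then holds a *pending* load $q_k$ until the next step. The *span* of $k$ is the interval between its outermost receivers, and $\Pi_k$ is the average over its $2R$ receivers.

We extend the load to a nondecreasing field $s_i$ on all sites, by adding $dq/2R$ on the whole span and $dw$ everywhere. Fiber $i$ is intact ($n_i=1$) exactly when $s_i<\theta_i$. Given the past, it breaks at rate $ds_i/(b-s_i)$. Hence, for any weights $\phi$, the sum $Y=\langle\phi,q\rangle$ obeys

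$$dY=[\Pi_k(\tilde m\phi)-\phi_k]\,dq+\sum_jn_jm(s_j)\phi_j\,dw+dX.\tag{3}$$

Here $k$ is the fiber now handing out load, $\tilde m_j=m(s_j)$ for an intact receiver, and $\tilde m_j=1$ for a receiver that has just broken. We call the bracket the *drift*. While all loads are below $s_c+\gamma_0$, with $\gamma_0$ a small constant, the martingale $X$ has $d\langle X\rangle\lesssim\Pi_k(\phi^2)\,dq+\sum\phi^2dw$.

If a martingale has jumps at most 1 and $|\nu|\le1$, then $\exp(\nu X-\nu^2\langle X\rangle)$ is a supermartingale [11]. So, outside an event whose probability is an arbitrarily high power of $1/L$, at all times

$$|X|\le\nu\langle X\rangle+Cl/\nu\quad(0<\nu\le1),\qquad |X|=\tilde O(\sqrt{\langle X\rangle}+1).\tag{4}$$

We use this, and the same bounds for independent sums, for polynomially many choices of sites, intervals, starting steps and load levels on a fine grid. All statements below hold together with probability $1-O(L^{-2})$.

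Let $\mathrm{osc}_k$ and $\mathrm{var}_k$ denote oscillation and total variation within distance $CR$ of $k$. Since $s$ is built from indicators of intervals of length at least $2R$, we have $\mathrm{var}_k\,s\lesssim1$. Let $K_s$ be the uniform average over distances up to $R/p(s)$.

Every interval $I$ contains $p(s)|I|+\tilde O(\sqrt{|I|})$ thresholds above $s$. If all loads are within $\omega$ of $\bar s$, the survivors are sandwiched between the sets $\{\theta_i>\bar s\pm\omega\}$. Summation by parts then gives

$$|\Pi_kf-(K_{\bar s}f)_k|\lesssim\omega\,\mathrm{osc}_kf+\tilde O(R^{-1/2})\,\mathrm{var}_kf.\tag{5}$$

Also, $Z_i=n_i/p(s_i)$ is a martingale. For $|I|\lesssim R$ and any $f$, even a random one, summation by parts gives

$$\sum_If_i(Z_i-1)=\tilde O(\sqrt R)\,(\max|f|+\mathrm{var}f).\tag{6}$$

Until claim (VIII) we take $\delta\ge\delta_c$. Put $R_*=\min(R,L^{7/8})$. Let $h_0=R_*^{-2/7}$ for $\delta>\delta_c$, and $h_0=\min(R,L^{5/6})^{-2/5}$ for $\delta=\delta_c$. Define

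$$\gamma=L^{\varepsilon/2}h_0,\quad h=L^\varepsilon h_0,\quad N=\min(L,R/\sqrt h),\quad g=L^{\varepsilon/10}N^{-1/3}.\tag{7}$$

Up to factors $L^{O(\varepsilon)}$, $1/g$ equals $\min(R^{8/21},L^{1/3})$ or $\min(R^{2/5},L^{1/3})$, respectively. For small $\varepsilon$,

$$g\ll h,\qquad \tilde O(h^{3/2}+R^{-1/2})\le g':=L^{-c_0}g,\tag{8}$$

with $c_0>0$ independent of $\varepsilon$.

We begin with the approach to failure in the quasi-brittle region. The mean-field load $\bar s$ solves $dw=(1-m(\bar s))\,d\bar s$, with $\bar s=a$ at $w=a$. Put $x=s_c-\bar s$ and $v=s-\bar s$. A bar denotes evaluation at $\bar s$.

**(I)** *For $\delta>\delta_c$ the bundle survives until $x=\gamma$, and all loads then lie in $[s_c-2\gamma,s_c]$.*

Suppose that so far $|v|\le\omega(\bar s)$, where

$$\omega=L^{\varepsilon/4}e^{\Gamma\bar s}R_*^{-1/2}x^{-3/4}\quad(x\ge\gamma),\qquad\omega=2h\quad(x<\gamma),$$

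and $\Gamma$ is a large constant. The range $x<\gamma$ is needed later. Put

$$e=\int_a^{\bar s}\omega+\omega^2+\tilde O(R^{-1/2}),\qquad e'=\int_a^{\bar s}\omega^2+(x+\omega)\tilde O(R^{-1/2}).$$

We show that in a stable state, for every interval $I$,

$$v=\bar m\bar Kv+O(e),\tag{9}$$

$$\sum_I\Big[(1-\bar m\bar K)v-\frac{v^2}{b-\bar s}-\xi\Big]=O(Re+e'|I|)+\tilde O(\sqrt{\omega|I|}).\tag{10}$$

The term $Re$ is absent when $I$ is the whole ring. Here $z_i(s)=1\{\theta_i>s\}/p(s)$, and

$$\xi_i=\int_a^{\bar s}(z_i(s)-1)\,ds-\bar s\,(z_i(\bar s)-1).$$

The $\xi_i$ are independent, bounded and centered, with variance of order one for $\bar s$ near $s_c$.

A fiber of threshold $\theta$ breaks and hands out its load while $|\bar s-\theta|\le\omega(\bar s)$. Let $\hat\omega(\theta)$ be the largest such $\omega$ so far; then $\int\hat\omega\,d\theta\lesssim e$. The load handed out is $\theta+O(\hat\omega)$. The span has half-widths $R/p(\theta)$, with relative error $O(\hat\omega)+\tilde O(R^{-1/2})$. The effect of these errors on $s_i$ is bounded by an independent sum of size $O(e)$. Therefore

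$$s_i=w+\sum_{k:\,\theta_k\le s_k}F(k,\theta_k)+O(e),\qquad F(k,\theta)=\frac{\theta}{2R}\,1\{|k-i|\le R/p(\theta)\}.$$

The sum over $\theta_k\le\bar s$ is $\int_a^{\bar s}m=\bar s-w$, up to $\tilde O(R^{-1/2})$. The remainder involves only $|\theta_k-\bar s|\le\omega$. Up to $O(e)$ it equals $\sum_kF(k,\bar s)(1\{\theta_k>\bar s\}-n_k)$, which is $\bar m\bar Kv+O(e)$ by Eq. (6). This proves Eq. (9).

Equation (10) expresses conservation of load. Let $c_i$ be the load actually on fiber $i$, so that $c_i=s_in_i$ in a stable state. During external loading $dc_i=n_i\,dw$ and $d(\bar s\bar p)=\bar p\,dw$. Direct differentiation gives

$$d\Big[\frac{c_i-\bar s\bar p}{\bar p}\Big]=[Z_i-1+O(v_i^2)]\,d\bar s.$$

During avalanches, the sum of $c_i/\bar p$ over $I$ changes only by flow across the ends of $I$. We evaluate the total flow as above, now with $F(k,\theta)=\frac{\theta}{p(\theta)}[(K_\theta-1)1_I]_k$. This function vanishes away from the ends and sums to zero over $k$. The flow is therefore $\bar m\sum_I(\bar K-1)v+O(Re)$.

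In a stable state we have exactly

$$\frac{c_i-\bar s\bar p}{\bar p}=\bar s(Z_i-1)+Z_i\Big[(1-\bar m)v_i-\frac{v_i^2}{b-\bar s}\Big].$$

By Eq. (6), the factor $Z_i$ before the bracket may be replaced by 1. Elsewhere we replace $Z_i$ by $z_i(\bar s)$. Both are values of the martingale $z_i$ within $2\omega$ above the level $\bar s-\omega$, so this costs $\tilde O(\sqrt{\omega|I|}+1)$. Equation (10) follows.

Let $G=\bar K(1-\bar m\bar K)^{-1}$, where $1-\bar m\asymp x$. Its rows are symmetric and unimodal, and decay exponentially on the length $R/\sqrt x$. They have sum $\asymp1/x$, oscillation $\lesssim1/(R\sqrt x)$, and maximum $\lesssim1/(R\sqrt x)+1/(Lx)$. Write a row as a superposition of indicators of intervals. For $x\ge h_0$, Eqs. (9) and (10) give

$$v=\bar mG\Big(\xi+\frac{v^2}{b-\bar s}\Big)+O\Big(\frac e{\sqrt x}+\frac{e'}x\Big)+\tilde O(\sqrt\omega\,R_*^{-1/2}x^{-3/4}).\tag{11}$$

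For $x\ge\gamma$ we have $\omega\ll x$, $G\xi=\tilde O(R_*^{-1/2}x^{-3/4})\ll\omega$, and $\int\omega\lesssim\Gamma^{-1/4}x^{3/4}\omega$. So $|v|\le\omega/2$ in stable states if $\Gamma$ is large.

Within an avalanche, the drift for $\phi=1$ is at most $-cx$. By Eqs. (3) and (4) the avalanche hands out a total load $\tilde O(x^{-2})$, and raises $s$ by $\tilde O(1/Rx^2)\ll\omega$. The bound $|v|\le\omega$ is thus never violated, which proves (I).

The *critical stage* starts at $x=\gamma$ for $\delta>\delta_c$, and at $w=a$ for $\delta=\delta_c$. It lasts until some load reaches $s_c+h$. Put

$$K=K_{s_c},\qquad U=\kappa(s-s_c),\qquad V=KU,\qquad H=K-1+V.$$

The top eigenvalue $\lambda$ of $H$ is nondecreasing in time and initially at most zero. In this stage $m=1+U+O(h^2)$, and a fraction $O(h)$ of the receivers is broken. Equations (5) and (8) give, for $\phi\ge0$,

$$\Pi_k(\tilde m\phi)-\phi_k=(H\phi)_k+O(h\,\mathrm{var}_k\phi+g'\phi_k).\tag{12}$$

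Call $\phi>0$ *regular* if $\mathrm{var}_k\phi\lesssim\sqrt h\,\phi_k$. The error in Eq. (12) is then $O(g'\phi_k)$. Moreover, $\phi$ is comparable to its maximum on $\gtrsim N$ sites. Regularity will follow from a discrete gradient estimate of Cheng–Yau type [12].

**(II)** *If $\phi>0$, $K\phi\le(1+\eta^2)\phi$ and $\phi\le(1+\eta)K\phi$ with $\eta$ small, then $\mathrm{osc}_k\phi\lesssim\eta\phi_k$. The same holds for any $K_s$, $s\le s_c$.*

Write $K-1=t_0\nabla^2S$. Here $t_0\asymp R^2$, and $S$ is the probability kernel proportional to $\sum_{i>|j|}K(i)(i-|j|)$. Since $S\lesssim K\lesssim SK$, the function $\Phi=S\phi$ is comparable to $\phi$. Hence $\nabla^2\Phi\lesssim\eta^2\Phi/R^2$. Evaluate this where $\Phi_{j+1}/\Phi_j$ is largest, and likewise for the reverse ratio. This gives $|\nabla\Phi|\lesssim\eta\Phi/R$.

For a shift $|d|\lesssim R$, let $\Lambda=\max_j|\phi_{j+d}-\phi_j|/\phi_j$. We have $\phi=(1+O(\eta))K^2\phi$, and $K^2-cS\ge0$ for small $c$. Splitting $K^2$ in this way gives $\Lambda\le C\eta(1+\Lambda)+(1-c')\Lambda$. This proves (II).

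Since $\mathrm{var}_kK\phi\lesssim\mathrm{osc}_k\phi$ and $\mathrm{var}_kV\lesssim h$, it follows that the top eigenvector of $H$ is regular.

**(III)** *At the end of the critical stage $\lambda\gtrsim h$. In particular, $\lambda$ reaches $3g$ within this stage.*

Let $D_k$ be the load handed out by $k$ during the stage, and $W$ the rise of $w$. Then $\sum D_k\lesssim Lh$. Equation (3) with $\phi=1$, in the last stable state, gives $0\ge cLW-C\gamma Lh-\tilde O(\sqrt{Lh})$. Hence $W\ll h^2$.

If $s_i=s_c+h$, a load $\gtrsim Rh$ has been handed out within distance $CR$ of $i$. Let $\phi$ be the periodization of $\exp[-\sqrt h\sqrt{1+(k-i)^2/R^2}]$. Its drift is at most $Ch\phi_k-c\sqrt h\,1\{|k-i|\le CR\}$. Also $\sum\phi\asymp R/\sqrt h$ and $\max\phi\lesssim\sum\phi/N$. Equations (3) and (4) yield

$$0\le Ch\langle\phi,D\rangle-cRh^{3/2}+CW\textstyle\sum\phi+Cl\max\phi/h.$$

Since $h^3N\gg1$, the last two terms are negligible. So $\langle\phi,D\rangle\gtrsim h\sum\phi$, and therefore $\langle\phi,V+C\gamma\rangle\gtrsim h\sum\phi$.

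As a trial function for $H$, take $f$ with $f^2$ defined like $\phi$ but with $\eta\sqrt h$ in place of $\sqrt h$. Then $f^2\ge\phi$ and $\sum f^2\lesssim\sum\phi/\eta$. We get $\lambda\ge c\eta h-C\eta^2h-C\gamma$, and a small constant $\eta$ proves (III).

**(IV)** *Every stable state of the critical stage has $\lambda<2g$. Once $\lambda$ reaches $2g$, the same avalanche raises some load to $s_c+\gamma_0$ within $O(l/g)$ steps.*

Let $y\ge0$ maximize $\frac12\langle y,(H-g)y\rangle-\frac13\sum y^3$. This functional is strictly concave in $y^2$, so $y$ is unique and continuous in $V$. It vanishes if $\lambda\le g$. Otherwise it is the positive solution of $Hy=gy+y^2$.

By comparison, $y$ is nondecreasing in $V$, and $\lambda-g\le\max y\lesssim h$. By (II) it is regular when nonzero. The maximum value $\mathcal F=\frac16\sum y^3$ starts at zero and satisfies

$$d\mathcal F=\tfrac12\textstyle\sum y^2dV\lesssim d\mathcal A,\qquad d\mathcal A:=y_k^2\,dq+\sum y^2\,dw.$$

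Use the current $y$ as the weight in Eq. (3). Its growth in time only increases $Y$. The drift is at least $(g/2+y_k)y_k$, and $d\langle X\rangle\lesssim d\mathcal A$. Equation (4) gives $Y\ge c\mathcal A-Cl$. Hence, at all times,

$$\textstyle\sum_iy_i^3\lesssim\langle y,q\rangle+l.\tag{13}$$

If $\lambda\ge2g$, the left side is $\gtrsim Ng^3\gg l$. Thus $Y\gg l$, and the state is not stable.

Now freeze $y$ at the instant when $\lambda=2g$. Let $k$ hand out load at a later time, while $\max s\le s_c+\gamma_0$. Consider the fibers in its span that were intact at the frozen instant, and let $R\sigma$ be the sum of their load increases since then. By Eq. (4), $O(R\sigma+l)$ of them have broken.

These ruptures alter the set of receivers. Because $y$ is regular, this costs only $O(\sqrt h(\sigma+h+l/R))y_k$ in the drift. The ruptured fibers account for at most $C\gamma_0(R\sigma+l)$ of the sum $R\sigma$. For small $\gamma_0$, the rise of $m$ on the intact receivers therefore adds at least $(c\sigma-Cl/R)y_k$.

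So the drift remains at least $(g/2+y_k)y_k$. Equation (4) then shows that $Y$ grows geometrically, at a rate $\gtrsim g$ per step. Since $Y\lesssim L$, this can last only $O(l/g)$ steps, proving (IV).

We next show that the disorder confines avalanches. Put $x_*=(\nu l/R)^{2/7}$, where $\nu$ is a small constant.

**(V)** *Let $\delta>\delta_c$ and $R\le L^{7/8-\varepsilon}$. An avalanche of the critical stage stays within $\tilde O(R^{8/7})$ sites as long as it has raised $V$ by less than $\kappa x_*/4$.*

For $x_*\le x\le\gamma$, the errors in Eq. (11) are $\prec R^{-5/14}\ll x$. Thus in stable states

$$v=\zeta+G(\bar\kappa v^2)+o(x),\qquad\zeta=\bar mG\xi,\quad\bar\kappa=\kappa/2+o(1).\tag{14}$$

First we show that $x$ never falls to $x_*$ in this stage, using Kaplan's test function method [13]. Let $\chi$ be the uniform probability on an interval of $R/\sqrt x$ sites. Then $G\chi\ge(c/x)\chi$, so

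$$\langle\chi,\zeta\rangle\le\langle\chi,v\rangle-(c/x)\langle\chi,v\rangle^2+o(x)\le Cx.$$

At $x=x_*$, the left side is a sum of small independent terms with standard deviation $\asymp x/\sqrt{\nu l}$. By Cramér's moderate deviation estimate, it exceeds $2Cx$ with probability at least $L^{-C'\nu}$. Truncating $G$ at distance $l^2R/\sqrt x$ changes it negligibly and leaves $L^\varepsilon$ independent positions for $\chi$. For small $\nu$, one of them violates the bound. Hence $x>x_*$.

Cut the ring into blocks of $R/\sqrt{x_*}$ sites, and fix a small $\eta$. Call a block *quiet* if all partial sums of $\xi|_{\bar s=s_c}$ within it are at most $\eta Rx_*^{3/2}$ in modulus. By Hoeffding's maximal inequality this fails with probability at most $2L^{-c\eta^2\nu}$. So every run of $l^5$ blocks contains a stretch of $l^3$ quiet ones.

Changing $s_c$ to $\bar s$ alters these sums only by $\tilde O(\sqrt{\gamma|I|}+1)$. Decomposing $G$ into intervals gives $|\zeta|\lesssim\eta x$ on the stretch, except within $l^2$ blocks of its ends.

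Let $u=G(\bar\kappa v^2+\eta^2x^2)$. Then $u\gtrsim\eta^2x$ and $0\le(1-\bar m\bar K)u\lesssim h^2$. By (II), $\mathrm{osc}_ku\lesssim\sqrt x\,u_k$. On the stretch, Eq. (14) gives $|v-u|\lesssim\eta x$. Using $V=\kappa(Kv-x)$ and $1-\bar m=\kappa x(1+o(1))$, we find there

$$Hu\ge\tfrac\kappa4u^2-C\eta^2x^2.$$

We now test stability with the solution itself, as in Ref. [14]. Take $i$ in the middle third of the stretch, and let $\chi_k=e^{-\sqrt{\eta x}\,|k-i|/R}$. By (IV),

$$2g\textstyle\sum\chi^2u^2\ge\langle\chi u,H\chi u\rangle=\sum\chi^2uHu-\frac12\sum_{j,k}K_{jk}u_ju_k(\chi_j-\chi_k)^2.$$

The last term is $O(\eta x)\sum\chi^2u^2$, and sites outside the stretch contribute negligibly. As $g\ll x$, we obtain $\sum\chi^2u^3\lesssim\eta^3x^3\sum\chi^2$. Since $u\asymp u_i$ on $R/\sqrt x$ sites, $u_i\lesssim\eta^{5/6}x$. For small $\eta$, the middle third is therefore a *barrier* on which $V\le-\kappa x_*/2$.

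Take the nearest barriers on the two sides of the fiber that starts the avalanche. Put $\phi=\exp(c\sqrt{x_*}\,d/R)$, where $d$ is the distance from the interval between them. Under the hypothesis of (V), the drift is negative inside the barriers and $O(1)$ between them. So $Y$ has mean $O(L)$. A rupture at the center of a barrier would give $Y\ge e^{cl^3}$. Markov's inequality proves (V).

We can now find the duration of the slow stage. From here on, $D_k$ is the load handed out by $k$ in the current avalanche, $M=\sum D_k$, and $V_0$ is the potential at its start.

**(VI)** *Follow an avalanche while $\lambda\le3g$, and suppose it stays within $N_1\prec N$ sites. Then $M\prec g^{-2}$ and $\max(V-V_0)\prec g$. It makes $\prec1/g$ steps, and it needs $\succ1/g$ steps to reach $\lambda=3g$.*

Cut the ring into blocks $B$ of about $R/2$ sites. A load $dq$ handed out in $B$ raises $V$ throughout $B$ by $\gtrsim dq/R$. Let $V^{\rm old}$ be the potential at the time of the transfer $dq$. For $\phi\ge0$ it follows that

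$$\int(V-V^{\rm old})_k\phi_k\,dq,\quad\int(V^{\rm old}-V_0)_k\phi_k\,dq\ \gtrsim\ \frac1R\sum_BD(B)^2\min_B\phi.\tag{15}$$

Equation (3) is linear in $\phi$, and Eq. (4) bounds its noise on every interval by $\tilde O(\sqrt{M+1})$. For any $\phi\geq0$, even one depending on the outcome, the noise and the initial load thus contribute at most $\tilde O(\sqrt{M+1})(\min\phi+\sum|\nabla\phi|)$.

Choose $\phi=Kf$, where $f=KD$, and let $\mathcal E=\langle f,(1-K)f\rangle$. All norms are Euclidean. We have $\|\nabla\phi\|\lesssim\sqrt{\mathcal E}/R$, and so $\sum D_k\mathrm{var}_k\phi\lesssim\|f\|\sqrt{\mathcal E}$.

Replacing $V\phi$ by $K(U\phi)$ costs $O(h\,\mathrm{var}_k\phi)$, and

$$\langle D,K(U\phi)\rangle-\langle f,Vf\rangle=\langle U,fKf-K(f^2)\rangle.$$

Hence $\langle D,H\phi\rangle=\langle f,Hf\rangle+O(h\|f\|\sqrt{\mathcal E})$. Also $\phi\gtrsim D(B)/R$ on $B$, so by Hölder's inequality the right side of Eq. (15) is $\gtrsim\|f\|^3/\sqrt{N_1}$. Integrating Eq. (3) with Eq. (12) gives

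$$\langle q,\phi\rangle+\frac{c\|f\|^3}{\sqrt{N_1}}\le\langle f,Hf\rangle+g\|f\|^2+Ch\|f\|\sqrt{\mathcal E}+\tilde O(\sqrt{M+1})\Big(\frac ML+\frac{\sqrt{N_1\mathcal E}}R\Big).$$

The form $\langle f,Hf\rangle$ is at most $3g\|f\|^2$, and also at most $Ch\|f\|^2-\mathcal E$. A convex combination bounds it by $Cg\|f\|^2-(g/h)\mathcal E$. We absorb the two terms containing $\sqrt{\mathcal E}$ by Young's inequality, using $h^3\ll g^2$ and $R\ge N\sqrt h$.

Put $\|f\|^2=J^2/g$, so that $M\lesssim\sqrt{N_1}\|f\|\prec J/g^2$. The result is

$$\langle q,\phi\rangle+L^{-C'\varepsilon}J^3+(g/2h)\mathcal E\prec1+J^2.$$

Therefore $J\prec1$, $M\prec g^{-2}$, $\mathcal E\prec h/g$ and $\langle q,\phi\rangle\prec1$. Furthermore,

$$\max(V-V_0)^2\lesssim\max\phi^2\lesssim\|f\|^2/L+\|f\|\sqrt{\mathcal E}/R\prec Jg^2.\tag{16}$$

For the lower bound on the duration, note that $\lambda$ starts below $2g$. Reaching $3g$ requires $\max(V-V_0)\ge g$, and so $J\succ1$.

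Equation (3) with unit weights bounds the total pending load by $Q\lesssim hM+\tilde O(\sqrt{M+1})\prec h/g^2$. Thus $\|Kq\|^2\lesssim Q^2/R\prec h^{3/2}/g\le1$. One step adds $2\langle q,\phi\rangle+\|Kq\|^2\prec1$ to $\|f\|^2$. So $\succ1/g$ steps are needed.

For the upper bound we use the principle that a branching process cannot remain both small and alive for long [15]. Let $\phi$ now be any regular weight, fixed at the start, whose drift is at most $g_1\phi_k$. Let $Y_n$ be the value of $Y$ at the start of step $n$, when $r_n$ fibers are pending.

Given the past, $Y_{n+1}$ is a sum of independent terms, each $\lesssim Y_n$. Its mean is comparable to $Y_n$ and at most $(1+g_1)Y_n$. Its variance is $\gtrsim\sum_{\rm pending}\phi_k^2\gtrsim Y_n^2/r_n$.

Apply the identity $2\sqrt t=1+t-(\sqrt t-1)^2$ to $t=Y_{n+1}/\mathbb EY_{n+1}$. The fourth central moment of $t$ is bounded by a multiple of its variance, so $\mathbb E(\sqrt t-1)^2\gtrsim\mathrm{Var}\,t$. It follows that $\sqrt{Y_n}\exp\sum_{j<n}(c/r_j-g_1)$ is a supermartingale. Since $\sum_{j\le T}r_j\lesssim M$, survival for $T$ steps implies

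$$T^2/M\lesssim g_1T+l+\ln(\max\phi/\min\phi),\tag{17}$$

where the ratio is taken over the sites visited.

Take for $\phi$ the top eigenvector of $H$ at the start of the avalanche. Then $g_1\prec g$ by Eq. (16), and the logarithm is $\prec1$ by regularity. With $M\prec g^{-2}$ we get $T\prec1/g$. This proves (VI).

**(VII)** *The last avalanche makes $\succ1/g$ steps. It raises some load to $s_c+\gamma_0$ within $\prec1/g$ steps.*

The bundle cannot fail within the critical stage. By (III) and (IV), some avalanche therefore takes $\lambda$ from below $2g$ to $3g$. We show in (VIII) that it is the last one.

Let $\delta>\delta_c$. If $R\ge L^{7/8-\varepsilon}$, then $L\prec N$ and (VI) applies directly. Otherwise (V) supplies the confinement. Its hypothesis never fails, because (VI) gives $V-V_0\prec g\ll x_*$. Together with (IV), this proves (VII) in this case.

Let $\delta=\delta_c$. Take $\phi=e^{\sqrt h\,d/R}$, with $d$ the distance from the first rupture. Its drift is $O(h\phi+1)$, so $Y$ has mean $O(L^2e^{ChT})$ after $T$ steps of the critical stage. These steps are thus confined to $N_1\lesssim N(hT+l)$ sites. Here $h\prec g$, so taking $T=1/h$ in (VI) gives the lower bound.

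For the upper bound, suppose that an avalanche spends $T=L^\varepsilon(h^3N)^2/h\prec1/g$ steps in the critical stage. Equation (17) with $\phi=1$ and $g_1=Ch$ gives $M\gtrsim T/h$ from step $T/2$ on. Since $V_0\ge0$, Eqs. (3) and (15) then give

$$Q\ge cM^2/N_1-Cg'M-\tilde O(\sqrt M)\gtrsim M/(h^2N).$$

Each step adds $Q$ to $M$, and $T/(h^2N)\gg l$. So $M$ would exceed any power of $L$, which is impossible. With (IV), this completes (VII).

It remains to treat the propagation of the crack, and with it the brittle region.

**(VIII)** *For $\delta\ge\delta_c$, the avalanche of (VII) breaks the whole bundle in $O(L/R)$ further steps. For $\delta<\delta_c$, $\tau\lesssim L/R$. In all cases $\tau\gtrsim L/R$.*

Let $s_i$ reach $s_c+\gamma_0$ after $T\prec1/g$ steps, so that $T\ll\sqrt R$. There is a step at whose end $s_i\ge s_c+\gamma_0/2$, and during which $s_i$ rose by at least $\gamma_0/2T$. A load $\gtrsim R/T\gg1$ was then pending near $i$.

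Every span containing $i$ covers $R-1$ sites on one side of $i$. After this step, therefore, $s\ge s_c+\gamma_0/6$ on an interval $I$ of $R-1$ sites next to $i$. Let $d_n(k)$ be the number of intact fibers between $k$ and the center of $I$, along the arc with fewer, at the start of step $n$. These distances can only decrease. Put

$$Y_n=\textstyle\sum_kq_ke^{-\eta d_n(k)/R}.$$

Choose $\beta>0$ so that each half of $I$ held at least $4\beta R$ intact fibers when the avalanche began. Suppose $Y_n\le c_1R$, with $c_1$ small. Then every intact $j$ with $d_n(j)<\beta R$ has load at least $s_c+c$.

This is already known for $j\in I$. Otherwise, at least $3\beta R$ fibers between the center and $j$ have broken in this avalanche, and fewer than $\beta R$ of them are pending. Consider the last $\beta R$ of them to have handed out their loads. Each was separated from $j$ by fewer than $3\beta R<R$ intact fibers, so each gave $j$ a load $\gtrsim1/R$.

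A fiber with load $s$ that receives $\Delta$ passes on, on average, at least

$$\Delta\min\{m(s),\,1+s/\Delta\}.\tag{18}$$

The factor multiplying $\Delta$ is at least $1-o(1)$ for all fibers. It is at least $1+c$ for the highly loaded fibers just described.

For a source with $d_n\ge R$, spreading multiplies the weight by at least $1+c\eta^2$, by convexity. For a source with $d_n<R$, it multiplies the weight by at least $e^{-\eta}$, and a fixed fraction of the receivers are highly loaded. For small $\eta$, the conditional mean of $Y_{n+1}$ is thus at least $(1+c)Y_n$ when $Y_n\le c_1R$. It is at least $Y_n/2$ in any case.

With the weights held at their step-$n$ values, the contributions to $Y_{n+1}$ are independent, and each is either certain or at most $b$. By Chernoff's bound, once $Y_n\ge l^2$ it reaches order $R$ in $O(l)$ steps and stays at least of that order.

Each receiver gets $\Delta\le Q/2R$ and breaks with probability at least $\min(1,\Delta/b)$. A step therefore breaks at least $\min(2R,Q/b)\gtrsim R$ fibers on average, and at least half as many with high probability. The total load is $\gtrsim L$, so the last $O(R)$ survivors cannot stop the avalanche. Failure follows in $O(L/R)$ steps.

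For $\delta<\delta_c$ we have $m\ge m(a)>1$ everywhere. By Eq. (18), the mean of $Q_{n+1}$ is at least $(1+c)Q_n$ whenever $Q_n\le R$. Equation (4) gives $Q_n\ge c\sum_{j<n}Q_j-Cl$ as long as $Q\le l^2$. Since $Q_j\ge a$, any avalanche lasting $l^3$ steps has reached $Q\ge l^2$. The preceding argument with $\eta=0$ then applies.

Finally, the last avalanche starts from one fiber, with $\gtrsim L$ fibers intact. In each step it advances by at most $R$ of them on either side. Hence $\tau\gtrsim L/R$, which proves (VIII).

Claims (VII) and (VIII) give $\tau\asymp L/R$ for $\delta<\delta_c$, and $\tau=L^{O(\varepsilon)}(L/R+1/g)$ for $\delta\ge\delta_c$, with probability $1-O(L^{-2})$. Since always $\tau\le L$, the mean obeys the same bounds. Letting $\varepsilon\to0$ proves Eq. (2). ∎

In conclusion, we have obtained the failure time exponent for every disorder strength and every range $R=L^\rho$, $0<\rho<1$. For $\delta>\delta_c$, the law $L/R$ continues past $L^{2/3}$ up to $R\sim L^{21/29}$, where $\tau_f$ has its minimum $L^{8/29}$. The failure time then rises as $R^{8/21}$, and reaches $L^{1/3}$ at $R\sim L^{7/8}$. At $\delta_c$ the minimum is $L^{2/7}$, at $R\sim L^{5/7}$, and the plateau begins at $R\sim L^{5/6}$. In the brittle region there is no plateau with a positive exponent.

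For $\delta>\delta_c$ the depth of the minimum is $L^{5/87}$, which is less than 2 for $L\le10^5$. This may explain why Eq. (1) fits the available simulations. Our results concern exponents, uniform thresholds and gradual loading. The shape of the distribution of $\tau$, and a load applied abruptly to an intact bundle, are not treated here.

---

[1] S. Pradhan, A. Hansen and B. K. Chakrabarti, Rev. Mod. Phys. **82**, 499 (2010).

[2] C. Roy, S. Kundu and S. S. Manna, Phys. Rev. E **87**, 062137 (2013).

[3] H. E. Daniels and T. H. R. Skyrme, Adv. Appl. Probab. **21**, 315 (1989).

[4] S. Roy and P. Ray, Europhys. Lett. **112**, 26004 (2015).

[5] S. Biswas, S. Roy and P. Ray, Phys. Rev. E **91**, 050105(R) (2015).

[6] S. Roy, S. Biswas and P. Ray, *Failure time in heterogeneous systems*, arXiv:1606.06062.

[7] S. Roy, S. Biswas and P. Ray, *Modes of failure in disordered solids*, arXiv:1610.06942.

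[8] L. Xue *et al.*, *The mechanistic origin of branching-driven nucleation in abrupt phase transitions*, arXiv:2601.13854.

[9] S. K. Nandi, G. Biroli and G. Tarjus, Phys. Rev. Lett. **116**, 145701 (2016).

[10] S. P. Lalley, Probab. Theory Relat. Fields **144**, 429 (2009).

[11] D. A. Freedman, Ann. Probab. **3**, 100 (1975).

[12] S. Y. Cheng and S. T. Yau, Commun. Pure Appl. Math. **28**, 333 (1975).

[13] S. Kaplan, Commun. Pure Appl. Math. **16**, 305 (1963).

[14] M. G. Crandall and P. H. Rabinowitz, Arch. Ration. Mech. Anal. **58**, 207 (1975).

[15] L. Addario-Berry, Probab. Theory Relat. Fields **173**, 1 (2019).
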